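# EQSAN: An Exact Quantum Self-Attention Network with Optimal Copy Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Quantum Self-Attention Network (QSAN) keeps attention inside one quantum circuit, at the price of giving up the softmax. We construct an Exact Quantum Self-Attention Network (EQSAN) that restores the softmax and needs only copies of the unknown input. For $D$ layers at inverse temperature $\beta\ge1$, it prepares any output token exactly from at most $(100\beta)^{2D}$ copies in expectation. The bound is independent of the sequence length and the token dimension. A circuit without measurement or postselection prepares $r$ outputs to trace distance $\delta$ from at most $(110\beta)^{2D}(r+\ln(2/\delta))$ copies, and has polynomial size for fixed $D$. Conversely, for $\beta\ge32$, every quantum channel needs $\Omega((\beta/2)^{2D}(r+\ln(1/\delta)))$ copies in the worst case. This determines the copy complexity up to a constant at every fixed depth. The main tool is an operator inequality that normalizes arbitrarily many noncommuting weights without estimating them.

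## 1 Introduction

The Self-Attention Mechanism (SAM) replaces each token of a sequence by an average of value vectors, weighted by the softmax of query–key scores [1]. For tokens that are unknown quantum states, this is difficult for two reasons. The softmax is nonlinear in the states, and measuring one score disturbs the data needed for the others.

Shi *et al.* [2] avoided both difficulties in QSAN by changing the mechanism. Their circuit takes three copies of the input, writes a Quantum Logic Similarity (QLS) into qubits, and combines the results by linear operations. Other networks measure queries and keys [3] or their overlaps [4]. Guo *et al.* [5] approximate softmax attention given block encodings of the input, and Pecilli and Rosati [6] use polynomial kernels. Reinhardt and Hauser [7] obtain the exact softmax in the limit of infinitely many shots, by measuring and reloading each score. They also give an approximate coherent variant that uses state-preparation circuits.

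When only copies are available, the strongest general tools we know are shadow tomography [8] and Bernoulli factories. All $n$ scores of a row can be estimated to accuracy $\varepsilon$ from $O(\varepsilon^{-2}\log^2n)$ copies [9], [10], or from $O(\varepsilon^{-2}\log^5n)$ copies in polynomial time [11]. The exponential Bernoulli race of Dughmi *et al.* [12] samples the softmax of $n$ coin biases exactly from $O(\beta^4n^2\log(\beta n))$ expected flips. All of these bounds grow with $n$.

EQSAN removes that dependence by selecting a key without learning the scores. The contributions are as follows.

- A collective measurement samples the softmax of any number of noncommuting scores exactly, at $O(\beta^2)$ times the copy cost of one score (Theorems 1 and 2).
- The measurement composes across layers. This yields an exact deep network and a measurement-free circuit, with copy counts independent of length and dimension (Theorems 3 and 4).
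- At fixed depth, the dependence on $\beta$, $r$ and $\delta$ is jointly optimal among all channels (Theorem 5). Measuring copies separately can be exponentially worse (Proposition 6).

Section 2 fixes the model. Sections 3 and 4 develop the mechanism and the network. Section 5 gives comparisons and lower bounds, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Self-Attention on Quantum Tokens

The input is an unknown state $\rho=\sigma_1^{(0)}\otimes\cdots\otimes\sigma_n^{(0)}$ of $n$ tokens with $m$ qubits each. A *copy* means a copy of the whole input, as in [2].

Layer $l$ has a known score operator $0\le S_l\le I$ on two tokens, a channel $\mathcal V_l$ from two tokens to one, and nonempty masks $J_{l,i}\subseteq\{1,\dots,n\}$. For $j\in J_{l,i}$, put

$$
s_{ij}=\operatorname{Tr}\big[S_l(\sigma_i^{(l-1)}\otimes\sigma_j^{(l-1)})\big],\qquad
p_{ij}=\frac{e^{\beta s_{ij}}}{\sum_{k\in J_{l,i}}e^{\beta s_{ik}}}.
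$$

The layer outputs

$$
\sigma_i^{(l)}=\sum_{j\in J_{l,i}}p_{ij}\,\mathcal V_l\big(\sigma_i^{(l-1)}\otimes\sigma_j^{(l-1)}\big).\tag{1}
$$

We assume $\beta\ge1$, since smaller values can be absorbed into $S_l$. Given positions $i_1,\dots,i_r$, with repetitions allowed, the task is to prepare $\sigma_{i_1}^{(D)}\otimes\cdots\otimes\sigma_{i_r}^{(D)}$. Errors are measured in the trace distance $\frac12\|\cdot\|_1$.

QLS corresponds to the projector onto pairs of bit strings with odd inner product, conjugated by the query and key unitaries. The swap test is another choice of $S_l$. The channel $\mathcal V_l$ can include a value unitary and a residual mixture.

Dot-product SAM is also covered. Represent a vector $w$ with $\|w\|\le1$ by a state with $\langle k|\sigma|\varnothing\rangle=w_k/2$, where $|\varnothing\rangle$ is an extra basis vector. The operator $\frac12\big[I+\sum_k(|\varnothing,k\rangle\langle k,\varnothing|+\text{h.c.})\big]$ gives the score $\frac12+\frac14\operatorname{Re}\langle w',w\rangle$. Mixing states averages their vectors. A weight matrix $W$ with $\|W\|\le1$ acts through the Kraus operators $1\oplus W$ and $0\oplus\sqrt{I-W^\dagger W}$.

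### 2.2 Procedures on a Stream of Copies

A *procedure* reads registers from a stream and applies quantum instruments to those it has read. It uses the classical outcomes to decide when to halt. Let $R$ be the number of registers read. The *honest stream* is $\rho\otimes\rho\otimes\cdots$. On it, the unread registers remain fresh copies, so successive runs are independent.

**Definition 1** ($T$-procedure). For a positive integer $T$, a procedure is a *$T$-procedure* if $\mathbb E\,e^{R/T}\le e$ for every state of the stream, including entangled states.

Requiring the bound on every stream turns running-time bounds into operator bounds.

**Lemma 1.**

(a) A $T$-procedure has $\mathbb ER\le T$ and $\Pr[R>2kT]\le2^{-k}$ for all integers $k\ge0$.

(b) A $T_1$-procedure, followed by a $T_2$-procedure chosen according to its outcomes, is a $(T_1+T_2)$-procedure.

(c) A sequence of $r$ $T$-procedures reads more than $T(r+\ln(1/\delta))$ registers with probability at most $\delta$.

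*Proof.* Part (a) follows from the inequalities of Jensen and Markov, since $e^{1-2k}\le2^{-k}$ for $k\ge1$.

Conditional on earlier outcomes, the unread registers form another stream, to which Definition 1 applies. Convexity gives

$$
e^{(R_1+R_2)/(T_1+T_2)}\le\frac{T_1e^{R_1/T_1}+T_2e^{R_2/T_2}}{T_1+T_2},
$$

which proves (b). Repeated conditioning gives $\mathbb E\,e^{(R_1+\dots+R_r)/T}\le e^r$, and Markov's inequality proves (c). ∎

### 2.3 Block Encodings

A unitary *block-encodes* $A$ with normalization $\alpha$ if its upper-left block is $A/\alpha$. We use the following results of Gilyén *et al.* [13].

- Block encodings can be multiplied and linearly combined. Normalizations multiply for products and add, with the absolute coefficients, for combinations.
- Let $p$ be a real polynomial of degree $q$ with $|p|\le\frac12$ on $[-1,1]$. If $A$ is Hermitian and encoded with error $\xi$, then $p(A/\alpha)$ can be encoded with $O(q)$ calls and error $O(q\sqrt{\xi/\alpha})$.
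- A block-encoded isometry can be applied to error $\xi$ with $O(\alpha\log(1/\xi))$ calls.

By Jackson's theorem, a function on $[-\alpha,\alpha]$ with Hölder-$\frac12$ constant $C$ is within $\xi$ of a polynomial of degree $O(1+\alpha C^2/\xi^2)$. We will block-encode only known operators, never the input.

## 3 Exact Quantum Self-Attention Mechanism

Suppose a measurement returns $j$ with probability $e^{\beta s_j}g(\rho)$ and otherwise fails, where $g>0$ does not depend on $j$. Repeating it until success samples the softmax exactly, even though $g$ is unknown.

We obtain the factor $e^{\beta s_j}$ from one batch of copies and $g$ from two others. For a fixed split into batches, the resulting operators can have exponentially large norm. The key fact is that their sum becomes bounded once the split is averaged.

### 3.1 Split Normalization

Call a $C^2$ function $f:\mathbb R\to(0,\infty)$ *admissible* if $0\le f'\le f$ and $|f''|\le f$. The exponential is admissible. Every admissible function satisfies

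$$
f(x)\le f(x+y)\le e^yf(x)\qquad(y\ge0).\tag{2}
$$

**Definition 2** (Batch weights). A *site* $u$ is a finite-dimensional system with operators $0\le x_{j,u}\le\lambda I$, indexed by $j$ in a finite nonempty set. For a set $\mathcal B$ of sites, called a *batch*, define

$$
X_j(\mathcal B)=\sum_{u\in\mathcal B}x_{j,u},\qquad W_j(\mathcal B)=f(X_j(\mathcal B)),\qquad Z(\mathcal B)=\sum_jW_j(\mathcal B).
$$

Operators with the same index $j$ commute, as do operators on disjoint batches. No other commutation is assumed. In this subsection $f$ is admissible, $\lambda\le1/10$, and $\kappa:=N\lambda^2\le1/16$.

The next proof uses the principle that a stable statistic cannot overfit a random sample, familiar from adaptive data analysis [14].

**Lemma 2.** Take $N$ pairs of sites. Independently in each pair, put a uniformly random site in $\mathcal A$ and the other in $\mathcal B$. Then $A=Z(\mathcal A)$ and $B=Z(\mathcal B)$ satisfy

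$$
\mathbb E\big[AB^{-2/3}\big]\le\tfrac{18}{13}\,\mathbb E\big[B^{1/3}\big].
$$

*Proof.* Label the sites $(a,\pm)$, and let $\mathcal A$ contain $(a,\epsilon_a)$ for independent uniform signs $\epsilon_a$. Fix a vector $\varphi$ and $t>0$. Put

$$
H=A+B,\qquad v=(t+B)^{-1}\varphi,\qquad Q=\Big\langle v\Big|H+\frac{AB}{4t}\Big|v\Big\rangle,
$$

and write $\|w\|_H^2=\langle w|H|w\rangle$. Thus $\|v\|_H^2\le Q$.

For a fixed $a$, a prime on an operator or vector denotes its value after flipping $\epsilon_a$. By (2), $e^{-\lambda}B\le B'\le e^\lambda B$, and likewise for $A$ and $H$.

*Expansion in the signs.* Define

$$
\Lambda_j=\int_0^1f'\big(\tau X_j(\mathcal A)+(1-\tau)X_j(\mathcal B)\big)\,d\tau,\qquad
\Gamma_a=\sum_j(x_{j,(a,+)}-x_{j,(a,-)})\Lambda_j.
$$

For each $j$, all operators involved commute, so scalar calculus applies. It gives $A-B=\sum_a\epsilon_a\Gamma_a$ and $0\le\Lambda_j\le W_j(\mathcal A)+W_j(\mathcal B)$.

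A flip moves the argument in the integral by at most $|1-2\tau|\lambda$. Since $|f''|\le f$, it changes $\Lambda_j$ by at most $\frac12\lambda e^\lambda(W_j(\mathcal A)+W_j(\mathcal B))$. Summing over $j$ gives

$$
\pm\Gamma_a'\le\lambda e^\lambda H,\qquad\pm(\Gamma_a-\Gamma_a')\le\lambda^2H.\tag{3}
$$

*Stability of $v$.* The singular values of $C=B'^{-1/2}B^{1/2}$ lie in $[e^{-\lambda/2},e^{\lambda/2}]$. Hence

$$
Y:=B'^{-1/2}(B-B')B^{-1/2}=C-(C^\dagger)^{-1}
$$

satisfies $e^\lambda\|Y\|^2\le(e^\lambda-1)^2$. By the resolvent identity,

$$
\zeta:=v'-v=(t+B')^{-1}B'^{1/2}\,Y\,B^{1/2}v.
$$

From $B\le e^\lambda B'$ and $\|B'(t+B')^{-1}\|\le1$, we obtain

$$
\langle\zeta|B|\zeta\rangle\le(e^\lambda-1)^2\langle v|B|v\rangle.
$$

Next let $A^\circ=Z(\mathcal A\setminus\{(a,\epsilon_a)\})$. It commutes with $B$, $B'$ and $Y$, and $A^\circ\le A\le e^\lambda A^\circ$. Since $\|(t+B')^{-1}B'^{1/2}\|^2\le1/(4t)$,

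$$
\langle\zeta|A|\zeta\rangle\le\frac{e^\lambda\|Y\|^2}{4t}\langle v|A^\circ B|v\rangle\le\frac{(e^\lambda-1)^2}{4t}\langle v|AB|v\rangle.
$$

Adding the two estimates gives

$$
\|\zeta\|_H^2\le(e^\lambda-1)^2Q.\tag{4}
$$

*Averaging.* By (3) and (4),

$$
\begin{aligned}
\big|\langle v|\Gamma_a|v\rangle-\langle v'|\Gamma_a'|v'\rangle\big|
&\le\lambda^2\|v\|_H^2+\lambda e^\lambda\big(2\|v\|_H\|\zeta\|_H+\|\zeta\|_H^2\big)\\
&\le\big[\lambda^2+\lambda e^\lambda(e^{2\lambda}-1)\big]Q\le4\lambda^2Q.
\end{aligned}
$$

Every function $h$ of the signs obeys $\mathbb E[\epsilon_ah]=\frac12\mathbb E[\epsilon_a(h-h')]$, where $h'$ is its value after the flip. Summing over $a$ therefore yields

$$
\mathbb E\langle v|A-B|v\rangle\le2\kappa\,\mathbb EQ.\tag{5}
$$

*Integration.* Let $c=\int_0^\infty t^{1/3}(1+t)^{-2}dt$. For $b>0$, the beta integral gives

$$
\int_0^\infty\frac{t^{1/3}\,dt}{(t+b)^2}=c\,b^{-2/3},\qquad
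\int_0^\infty\frac{b\,t^{-2/3}\,dt}{(t+b)^2}=2c\,b^{-2/3}.
$$

Put $\alpha=\mathbb E\langle\varphi|AB^{-2/3}|\varphi\rangle$ and $\gamma=\mathbb E\langle\varphi|B^{1/3}|\varphi\rangle$. Since $A$ and $B$ commute, integrating (5) against $t^{1/3}dt/c$ gives $\alpha-\gamma\le\kappa(3\alpha+2\gamma)$. With $\kappa\le1/16$, this implies $\alpha\le\frac{18}{13}\gamma$. ∎

The exponent $2/3$ cannot be replaced by $1$ in this argument, because the second integral would diverge. A third batch supplies the missing power.

**Theorem 1** (Split normalization). Take $N$ triples of sites. Distribute each triple over $\mathcal B_0,\mathcal B_1,\mathcal B_2$ by an independent uniform permutation, and put $Z_b=Z(\mathcal B_b)$. Then

$$
I\le F:=\mathbb E\big[Z_0Z_1^{-2/3}Z_2^{-1/3}\big]\le2I.\tag{6}
$$

*Proof.* For each split the three operators commute, and their joint distribution is invariant under relabeling. The six relabelings of the product in (6) multiply to $I$. The arithmetic–geometric mean inequality gives $F\ge I$.

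Let $G=Z_1^{1/3}Z_2^{-1/3}$. Conditional on $\mathcal B_2$, the factor $Z_2^{-1/3}$ is a fixed positive operator on separate sites. Lemma 2 thus gives $F\le\frac{18}{13}\mathbb EG$.

The weighted arithmetic–geometric mean inequality gives

$$
Z_0^{2/3}\le\tfrac34Z_0Z_2^{-1/3}+\tfrac14Z_2Z_0^{-1/3}.
$$

Multiply by $Z_1^{-2/3}$ and average. By symmetry, the result is $\mathbb EG^2\le F$. Also $(\mathbb EG)^2\le\mathbb EG^2$. Hence $\|F\|\le\frac{18}{13}\|F\|^{1/2}$, so $\|F\|\le324/169<2$. ∎

### 3.2 Quantum Softmax Measurement

**Definition 3** (Quantum softmax measurement). On $N$ triples of sites, define

$$
M_j=\tfrac12\,\mathbb E\big[W_j(\mathcal B_0)Z_1^{-2/3}Z_2^{-1/3}\big],\qquad M_\perp=I-\sum_jM_j,\tag{7}
$$

where the average is over splits.

Each $M_j$ is positive, and Theorem 1 gives $0\le M_\perp\le I/2$. So (7) is a measurement that fails with probability at most $1/2$ on every state.

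**Theorem 2** (Exact softmax). For each $j$ in a finite nonempty set, suppose a $T$-procedure outputs a bit with mean $s_j$ on the honest stream. Let $N=\lceil64\beta^2\rceil$. There is a $72NT$-procedure that, on the honest stream, outputs $j$ with probability exactly $e^{\beta s_j}/\sum_ke^{\beta s_k}$.

*Proof.* We build the sites from two standard devices, randomized truncation [15] and the Poisson-series estimator of an exponential, which is also used in [12].

*Sites.* Call $2T$ registers a *block*. Let $\Pi_{j,K}$ be the measurement operator, on $K$ blocks, for the event that procedure $j$ outputs $1$ and $\max\{1,\lceil R/(2T)\rceil\}=K$. Lemma 1(a) holds for every state, so

$$
0\le E_{j,K}:=2^{K-1}\Pi_{j,K}\le I.
$$

If $K\ge1$ is drawn with probability $2^{-K}$, the mean of $E_{j,K}$ on honest copies is $s_j/2$.

Put $\lambda=2\beta/N$, so that $\lambda\le1/32$ and $\kappa\le1/16$. To create a site, draw $k\ge1$ with probability $\lambda^k/(k!(e^\lambda-1))$. Then draw independent $K_1,\dots,K_k$ as above. These numbers form the site's *label*, which does not depend on $j$ or on the stream. Read $y=K_1+\dots+K_k$ blocks and set

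$$
x_j=\ln\big[I+(e^\lambda-1)E_{j,K_1}\otimes\cdots\otimes E_{j,K_k}\big].\tag{8}
$$

Then $0\le x_j\le\lambda I$. Write $\langle\cdot\rangle$ for the expectation on honest copies, averaged over labels. We have

$$
\langle e^{x_j}\rangle=1+\sum_{k\ge1}\frac{(\lambda s_j/2)^k}{k!}=e^{\lambda s_j/2}.
$$

A batch of $N$ independent sites therefore has $\langle e^{X_j}\rangle=e^{\beta s_j}$.

*Exactness.* A *trial* creates $3N$ sites and performs (7) with $f=\exp$. For each split, the three batches are independent. Outcome $j$ thus has probability

$$
\tfrac12\langle W_j\rangle\langle Z^{-2/3}\rangle\langle Z^{-1/3}\rangle.\tag{9}
$$

Here $\langle W_j\rangle=e^{\beta s_j}$, and the other factors do not depend on $j$. Repeating trials until one succeeds gives the required law.

*Cost.* Since $\mathbb E(4/3)^K=2$,

$$
\mathbb E\,e^{y/4}\le\mathbb E(4/3)^y=\mathbb E\,2^k=e^\lambda+1\le e.\tag{10}
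$$

Let $Y_i$ be the number of blocks in trial $i$. Jensen's inequality and independence give $\mathbb E\,e^{Y_i/(36N)}\le e^{1/3}$.

Draw all labels in advance. Conditional on them, and on any stream, more than $i$ trials occur with probability at most $2^{-i}$. Stochastic domination gives

$$
\mathbb E\,e^{R/(72NT)}\le\sum_{i\ge1}2^{-i}\,\mathbb E\,e^{(Y_1+\dots+Y_i)/(36N)}\le\sum_{i\ge1}2^{-i}e^{i/3}<e.\qquad∎
$$

## 4 Exact Quantum Self-Attention Network

### 4.1 Framework of the Network

Scores in later layers are nonlinear functions of the entire input. Theorem 2 still applies to them, because it accepts arbitrary procedures and lets them all share the same copies.

**Theorem 3** (Exact network). For every network (1) and position $i$, there is a $T_D$-procedure with $T_D\le(100\beta)^{2D}$ that outputs exactly $\sigma_i^{(D)}$ for every input $\rho$. In particular, it uses at most $(100\beta)^{2D}$ copies in expectation.

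*Proof.* At depth zero, read one copy and return token $i$, so $T_0=1$. Assume that all tokens of layer $l-1$ have $T_{l-1}$-procedures.

Preparing tokens $i$ and $j$ in separate runs and measuring $S_l$ is a $2T_{l-1}$-procedure for a bit with mean $s_{ij}$. Apply Theorem 2 to these procedures to select $j$ with probability $p_{ij}$. Then prepare tokens $i$ and $j$ afresh, apply $\mathcal V_l$, and discard the index. The output is (1).

By Lemma 1(b) and $N\le65\beta^2$, we may take

$$
T_l=(144N+2)T_{l-1}\le10^4\beta^2\,T_{l-1}.\qquad∎
$$

### 4.2 Quantum Circuit

The exact procedure measures in order to decide when to halt. Its weights also span a factor $e^\beta$, which makes a direct implementation expensive. Both features can be removed at the cost of an error $\delta$. Let $g$ bound the sizes of the circuits for the score measurements, value channels and masks.

**Theorem 4** (Measurement-free circuit). For any $r$ positions and $0<\delta\le1/4$, there is a unitary circuit on ancillas and at most

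$$
(110\beta)^{2D}\big(r+\ln(2/\delta)\big)
$$

copies of $\rho$ whose output registers are within $\delta$ of $\bigotimes_{k=1}^r\sigma_{i_k}^{(D)}$, for every $\rho$. For fixed $D$, its size is polynomial in $n,m,\beta,r,g$ and $1/\delta$.

*Proof.* Steps 1–3 modify the sampler of Theorem 2, with an error budget $\eta$. Steps 4–6 assemble the circuit.

Put $w_j=e^{\beta s_j}$ and $\mu=\max_j\beta s_j$, and let $\Delta\ge1$. Measuring $X_j$ on a fresh batch gives a sum of $N$ independent variables in $[0,\lambda]$. Jensen's inequality and Hoeffding's lemma give $\beta s_j-\kappa/8\le\langle X_j\rangle\le\beta s_j$. Hoeffding's bounds then give

$$
\Pr\big[|X_j-\beta s_j|>\Delta\big]\le e^{-\Delta},\qquad\langle e^{2X_j}\rangle\le2w_j^2.\tag{11}
$$

**Step 1: locate the scale.** We use a sequence of gentle threshold tests, as is common in shadow tomography [8], [16]. Create two batches of $N$ sites. Let $h$ equal $0$ below $-\Delta$, equal $1$ above $\Delta$, and be linear in between. Put

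$$
\nu=e^{-\Delta/2},\qquad\theta_k=4k\Delta,\qquad O_k=\sum_jh(X_j-\theta_k),\qquad P_k=O_k(O_k+\nu)^{-1}.
$$

For $k=\lceil\beta\rceil,\dots,0,-1$, apply the test with Kraus operators $\sqrt{P_k}$ (accept) and $\sqrt{I-P_k}$ (reject), alternating between the two batches. Let $\theta$ be the first accepted threshold, or $\theta_{-1}$ if there is none.

Call a test *high* if $\theta_k\ge\mu+2\Delta$ and *low* if $\theta_k\le\mu-2\Delta$. The first test is high, the last is low, and at most one is neither. By (11), a high test has $\langle P_k\rangle\le n\nu$. For a low test, keep only a maximizing $j$ in $O_k$. Operator monotonicity of $x/(x+\nu)$ gives

$$
\langle P_k\rangle\ge\frac{1-\nu^2}{1+\nu}=1-\nu.
$$

Purify both batches together with their labels. Use $(1-\sqrt{1-p})^2\le p$ and telescope the product of rejection operators. Rejecting all high tests then moves the unnormalized state vector by at most $\omega=(\beta+3)\sqrt{n\nu}$. We will choose $\Delta$ so that $\omega\le1$.

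Some high test therefore accepts with probability at most $2\omega$. The intermediate test, if present, acts on a different batch from the first low test. So all tests up to and including that low test reject with probability at most $(\omega+\sqrt\nu)^2\le4\omega$. Except with probability $6\omega$, we have

$$
|\theta-\mu|\le6\Delta.\tag{12}
$$

By (10), this step is a $16NT$-procedure.

**Step 2: clip the weights.** Run the trials on fresh sites with

$$
f(x)=\frac{e^x}{1+e^{x-\theta-7\Delta}}+e^{\theta-7\Delta}.
$$

Write $f_0$ for the first term and $q=(1+e^{\theta+7\Delta-x})^{-1}$. Then $f'=f_0(1-q)$ and $f''=f_0(1-q)(1-2q)$, so $f$ is admissible. Theorem 1 and the cost bound of Theorem 2 thus hold for every $\theta$.

Under (12), the bound (11) gives

$$
|\langle W_j\rangle-w_j|\le2e^{2\mu-\theta-7\Delta}+e^{\theta-7\Delta}\le3e^{\mu-\Delta}.
$$

By (9), the output law is proportional to $\langle W_j\rangle$. Since $\sum_jw_j\ge e^\mu$, it is within $3ne^{-\Delta}$ of the softmax.

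**Step 3: make the sampler finite.** Replace each site with more than $L$ blocks by an empty site, on which $x_j=0$. After $L$ failed trials, return a fixed index. The cost analysis is unaffected, so the whole sampler is an $88NT$-procedure. By (10), its total error is at most

$$
6\omega+3ne^{-\Delta}+(3L+2)Ne^{1-L/4}+2^{-L}.
$$

This is at most $\eta$ for suitable $\Delta,L=O(\ln(2n\beta/\eta))$.

**Step 4: compose the layers.** Use this sampler in the proof of Theorem 3. Then

$$
T_l=(176N+2)T_{l-1}\le(110\beta)^2\,T_{l-1}.
$$

Let $\varepsilon_l$ be the largest error of a token in layer $l$. The scores used in that layer are wrong by at most $2\varepsilon_{l-1}$.

When the logits move in a direction $z$, the derivative of the softmax has $\ell_1$ norm $\sum_jp_j|z_j-\sum_kp_kz_k|\le\|z\|_\infty$. The score errors thus contribute at most $\beta\varepsilon_{l-1}$ in total variation. The two tokens passed to $\mathcal V_l$ contribute $2\varepsilon_{l-1}$. Hence

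$$
\varepsilon_l\le\eta+(\beta+2)\varepsilon_{l-1},\qquad\varepsilon_D\le\eta(\beta+2)^D.
$$

Take $\eta=\delta/(4r(\beta+2)^D)$. Then $r$ successive runs have joint error at most $\delta/4$.

**Step 5: implement the operations.** Fix $D$. Call a family of channels *efficient* if it has circuits with diamond-norm error $\xi$ and size polynomial in $1/\xi$ and the theorem's parameters. Call a family of operators efficient if it has such block encodings, with polynomial normalization independent of $\xi$. Indices and labels are inputs to these circuits.

By Section 2.3, efficiency is preserved by polynomial-length sums, products of boundedly many factors, and averages over efficiently sampled labels. It is also preserved by functions of Hermitian operators whose supremum and Hölder-$\frac12$ constant are polynomially bounded.

Suppose the procedures of layer $l-1$, with their read counters as additional outputs, are efficient. Run a score circuit with blank registers after block $K$, flag the relevant outcome, and reverse the circuit. This block-encodes $\Pi_{j,K}$ with normalization one.

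The tensor product in (8) has at most $L$ factors and normalization at most $2^L$, which is polynomial. So $x_j$, $X_j$ and $P_k$ are efficient.

The measurement (7) is unchanged if $f$ is replaced by $e^{-\theta}f$. The latter takes values in $[e^{-7\Delta},2e^{7\Delta}]$ and is $2e^{7\Delta}$-Lipschitz. Since $e^\Delta$ is polynomial, the rescaled operators $W_j$, $Z^{-2/3}$ and $Z^{-1/3}$ are efficient. Averaging over a register that holds the $N$ permutations shows that $M_j$ and $M_\perp$ are efficient.

The isometry

$$
\sum_j|j\rangle\otimes\sqrt{M_j}+|\!\perp\rangle\otimes\sqrt{M_\perp}
$$

can now be applied efficiently, as can the corresponding isometries for Step 1. A counter and controlled swaps route the unread registers. The procedures of layer $l$ are therefore efficient, which completes the induction.

**Step 6: fix the input and defer measurements.** Supply $\lfloor T_D(r+\ln(2/\delta))\rfloor$ copies, followed by blank ancillas. By Lemma 1(c), this changes the output by at most $\delta/2$. Implement the resulting channel to error $\delta/4$ by Step 5, keeping all random choices and outcomes in ancillas. The circuit is unitary, and its total error is at most $\delta$. ∎

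## 5 Method Comparison and Lower Bounds

### 5.1 Method Comparison

Table 1 compares methods that need only copies, for one output of one layer. The scores of a row are expectation values on $\rho\otimes\rho$. The tomography entries result from estimating them to accuracy $\delta/\beta$ and sampling from the estimated softmax.

**Table 1.** Copies needed for one attention output.

| Method | Softmax error | Copies |
|---|---|---|
| QSAN [2] | no softmax | $3$ |
| Bernoulli race [12] on measured scores | $0$ | $O(\beta^4n^2\log(\beta n))$ expected |
| Shadow tomography [9], [10] | $\delta$ | $O(\beta^2\delta^{-2}\log n\,\log(n/\delta))$ |
| Polynomial-time shadow tomography [11] | $\delta$ | $O(\beta^2\delta^{-2}\log^4n\,\log(n/\delta))$ |
| **EQSAN procedure** | $0$ | $O(\beta^2)$ expected |
| **EQSAN polynomial-size circuit** | $\delta$ | $O(\beta^2\log(1/\delta))$ |

For classical coins, one copy is one flip of each coin. Theorem 2 then reduces the bound of [12] to $O(n\beta^2)$ flips.

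The coherent constructions of [5] and [7] use circuits that encode the input, together with their inverses. That access is stronger than copies. Our upper bounds remain valid with state-preparation circuits, but the lower bounds below concern copies only.

### 5.2 Lower Bound for All Channels

The dependence on $\delta$ is proved by analytic continuation. Nacu and Peres [17] established the underlying link between analyticity and fast Bernoulli factories.

**Theorem 5.** Let $\beta\ge32$, $D\ge1$ and $n,m\ge2$. There is a network (1) with the following property. For any $r$ positions and $0<\delta\le1/4$, a channel that prepares the outputs to error $\delta$ from $T$ copies of every input must have

$$
T\ge4\cdot10^{-5}\,(\beta/2)^{2D}\big(r+\ln(1/\delta)\big).
$$

*Proof.* Each token holds a flag bit and a data bit, and its other qubits are idle. Tokens 1 and 2 have flags $1$ and $0$. Their data bits independently equal $1$ with probability $(1+x)/2$, and we call $x$ the bias. The other tokens are fixed. Thus $T$ copies contain $2T$ biased bits.

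Every mask is $\{1,2\}$. The score tests whether the key's data bit equals its flag, so the two scores are $(1\pm x)/2$. The value channel keeps the query's flag and uses the key's flag as the new data bit. With $b=\beta/2\ge16$, every data bit in layer $l\ge1$ has bias

$$
x_l=\tanh(bx_{l-1}),\qquad x_0=x.
$$

Put $u(x)=bx_{D-1}$ and $\varrho=4b^{-D}$, and allow complex $x$ with $|x|\le\varrho$. For $|w|\le\frac12$ we have $|\tanh w-w|\le|w|^3$.

We claim that $|x_l|\le2b^l|x|$ for $l\le D-1$. Inductively, for $l\le D-2$, the numbers $|bx_l|\le8b^{l+1-D}$ are at most $\frac12$, and their squares sum to at most $64/255$. The accumulated factors $1\pm|bx_l|^2$ therefore lie between $\frac12$ and $2$, which proves the claim. It follows that $u$ is analytic on the closed disc, with

$$
\tfrac12b^D|x|\le|u(x)|\le2b^D|x|\le8.\tag{13}
$$

*Dependence on $r$.* Compare the biases $\pm x$ for $x=\varrho/\sqrt r$. By (13), $u(x)\ge2/\sqrt r$. The two laws of the $r$ output data bits have Bhattacharyya coefficient $(\cosh u(x))^{-r}\le1/3$, so their distance is at least $2/3$.

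The distance between the two inputs is at most $\sqrt{1-(1-x^2)^{2T}}\le x\sqrt{2T}$. Channels contract trace distance, so $x\sqrt{2T}\ge2/3-2\delta\ge1/6$. Hence

$$
T\varrho^2\ge r/72.\tag{14}
$$

*Dependence on $\delta$.* Let $P(x)$ be the bias of the first data bit that the channel outputs. By linearity,

$$
P(x)=\sum_{z\in\{\pm1\}^{2T}}c_z\prod_a\frac{1+z_ax}{2},\qquad|c_z|\le1.
$$

On the disc, this gives

$$
|P(x)|\le\Big(\frac{|1+x|+|1-x|}{2}\Big)^{2T}\le(1+|x|^2)^T\le e^{T\varrho^2}.
$$

Consider the analytic function $\psi=P\cosh u-\sinh u$. Its modulus is at most $2e^{T\varrho^2}\cosh8$ on the disc. On the real diameter it is at most $2\delta\cosh8$, because $|P-\tanh u|\le2\delta$ there.

For $0\le y\le\varrho$, the number $u(\mathrm iy)/\mathrm i$ is real and at least $b^Dy$. This follows from $\tanh(\mathrm iw)=\mathrm i\tan w$ and $\tan w\ge w$ on $[0,\frac12]$. So some $y_*\le\pi\varrho/8$ has $u(\mathrm iy_*)=\mathrm i\pi/2$, and $|\psi(\mathrm iy_*)|=1$.

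In the upper half-disc, the harmonic measure of the diameter at $\mathrm iy_*$ is

$$
1-\frac4\pi\arctan(y_*/\varrho)\ge\frac12.
$$

Subharmonicity of $\ln|\psi|$ now gives $1\le2\cosh8\cdot(\delta e^{T\varrho^2})^{1/2}$. Therefore

$$
T\varrho^2\ge\ln(1/\delta)-17.\tag{15}
$$

Combining (14) and (15),

$$
r+\ln(1/\delta)\le18r+\ln(1/\delta)-17\le1297\,T\varrho^2.
$$

Substituting $\varrho^2=16b^{-2D}$ proves the theorem. ∎

Letting $\delta\to0$ shows that no fixed number of copies gives exact softmax attention in general. The random stopping time in Theorem 3 is therefore necessary.

Its expectation is also optimal at fixed depth. Truncating an exact procedure at four times its worst-case expected cost gives error at most $1/4$. That cost must therefore be $\Omega((\beta/2)^{2D})$.

### 5.3 Lower Bound for Separate Measurements

QSAN was designed to avoid intermediate measurements. The following adaptation of the Pauli argument of Chen *et al.* [18] shows how much can be lost by measuring each copy on its own.

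**Proposition 6.** For infinitely many $n$, there is a one-layer network with $m,\beta=O(\log n)$ such that the following holds for one output and $\delta=1/4$. Any scheme that measures each copy separately, adaptively and with only classical memory, needs at least $\sqrt n$ copies. Theorem 4 uses $O(\log^2n)$.

*Proof.* Let $d=2^k\ge2$. Take $n-1=2(d^2-1)$ keys, which are basis states labeled by the signed nonidentity $k$-qubit Pauli operators $P$. The query is $(I+P_*/2)/d$, padded with blank qubits, for an unknown label $P_*$. Its mask consists of the keys.

Use $S=\sum_P\frac12(I+P)\otimes|P\rangle\langle P|$, and let the value channel return the key. The key $P_*$ scores $3/4$, and the others score at most $1/2$. At $\beta=4\ln(9n)$, its weight is at least $0.9$. A successful scheme thus identifies $P_*$ with probability at least $0.65$.

Let $Q_P$ be the law of the scheme's record when $P_*=P$, and let $Q_0$ be its law for the query $I/d$. The keys are known, so every measurement can be refined to a rank-one measurement on the query. An outcome with unit vector $\phi$ has likelihood ratio $1+\langle\phi|P|\phi\rangle/2$.

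The average of $\langle\phi|P|\phi\rangle^2$ over $P$ is $1/(d+1)$. Pairing $P$ with $-P$ gives

$$
-\mathbb E_P\ln\big(1+\tfrac12\langle\phi|P|\phi\rangle\big)
=-\tfrac12\mathbb E_P\ln\big(1-\tfrac14\langle\phi|P|\phi\rangle^2\big)\le\frac1{6(d+1)}.
$$

By the chain rule, $\mathbb E_P\,\mathrm{KL}(Q_0\|Q_P)\le T/(6(d+1))$.

Under $Q_0$, the guess equals a uniformly random $P$ with probability at most $1/6$. The average distance between $Q_0$ and $Q_P$ is therefore at least $0.48$. Pinsker's and Jensen's inequalities give $T\ge12(0.48)^2(d+1)\ge\sqrt n$. ∎

## 6 Conclusion

Softmax self-attention on unknown quantum tokens can be performed exactly, with an expected number of input copies independent of sequence length and dimension. For fixed depth $D$, $\beta\ge32$ and $\delta\le1/4$, the worst-case copy complexity of $r$ outputs is

$$
\Theta\big(\beta^{2D}(r+\log(1/\delta))\big),
$$

and a polynomial-size circuit without measurements attains it.

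The result concerns implementation cost, and no experiments or claims about training accuracy are made. The constants are large and the degree of the gate bound grows with $D$, so the circuit is suited to fault-tolerant devices. For unbounded depth, the upper and lower bounds differ by a constant factor per layer. Closing that gap and reducing the gate count remain open.
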